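\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\T{\mathcal{T}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\a{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\p{\mathfrak{p}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Tr{\mathrm{Tr}}
\def\Fr{\mathrm{Fr}}
\def\Nm{\mathrm{N}}

\title{Fields Generated by a Single Point on CM Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

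\begin{document}
\begin{abstract}
We determine when the points of an elliptic curve with complex
multiplication generate the same number fields as the points of another
elliptic curve. If the complex multiplication is defined over the ground
field, this happens exactly when the curves are linked by isogenies of
relatively prime degrees. This proves the converse of a theorem of Kim and
Yu, and settles a question of Mazur and Rubin for pairs of genus-one curves
of which one has CM. In any dimension, we show that a simple CM abelian
variety is an isogeny factor of every abelian variety whose points generate
all but finitely many of its fields. The proofs rest on a rank stability
theorem, over arbitrary number fields, for extensions obtained by dividing
a point.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a variety over a number field $K$. Each algebraic point of $V$
generates a finite extension of $K$, and one may ask how much of $V$ these
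extensions remember. We answer this for elliptic curves with complex
multiplication (CM), and we recover the simple factors of a CM abelian
variety of any dimension.

\begin{defn}
Put $\L(V;K)=\{K(x):x\in V(\overline K)\}$. For an elliptic curve $E$,
let $\T(E;K)$ be the subcollection given by the torsion points. We use
$\approx$ for equality of collections up to finitely many elements.
\end{defn}

Mazur and Rubin posed the following question, and answered it positively
in genus zero.

\begin{question}[{\cite[Question 1.9]{MR}}]\label{q:MR}
Does $\L(X;K)=\L(Y;K)$ force two irreducible smooth projective curves
$X$ and $Y$ to be isomorphic over $\overline K$?
\end{question}

Kim and Yu found counterexamples in genus one. For $K$-isogenous elliptic
curves, they define the \emph{content} $c_K(E_1,E_2)$ as the greatest common
divisor of the degrees of the $K$-isogenies $E_1\to E_2$.

\begin{thm}[{\cite[Theorem 1.6]{KY}}]\label{thm:KY}
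If $E_1\sim_KE_2$ and $c_K(E_1,E_2)=1$, then $\L(E_1;K)=\L(E_2;K)$.
\end{thm}

Geometrically non-isomorphic CM curves can have content one, and these are
their counterexamples. They prove a converse for the smaller collections
$\T$, which are governed by Galois representations. They leave open whether
equality of the full collections implies equality of the collections $\T$
\cite[Remark 4.10]{KY}. Our first result shows that it does in the CM case.

\begin{thm}\label{thm:main}
Let $E_1$ and $E_2$ be elliptic curves over a number field $K$, and suppose
that $\End_K(E_1)\ne\Z$. The following are equivalent:
\begin{enumerate}
\item $\L(E_1;K)\approx\L(E_2;K)$;
\item $\L(E_1;K)=\L(E_2;K)$;
\item $\T(E_1;K)=\T(E_2;K)$;
\item $E_1\sim_KE_2$ and $c_K(E_1,E_2)=1$.
\end{enumerate}
\end{thm}

There is no hypothesis on $E_2$ and no further hypothesis on $K$. Since
Question~\ref{q:MR} concerns geometric isomorphism, we obtain its complete
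answer for pairs of genus-one curves of which one has CM.

\begin{cor}\label{cor:main}
Let $E_1$ and $E_2$ be elliptic curves over $\overline\Q$, where $E_1$ has CM.
The following are equivalent:
\begin{enumerate}
\item there are genus-one curves $X_1,X_2$ over some number field $K$,
geometrically isomorphic to $E_1,E_2$, with $\L(X_1;K)=\L(X_2;K)$;
\item $\End(E_1)\simeq\End(E_2)$;
\item $j(E_1)$ and $j(E_2)$ are conjugate over $\Q$.
\end{enumerate}
In particular, a CM $j$-invariant occurs in a genus-one counterexample to
Question~\ref{q:MR} if and only if it is irrational.
\end{cor}

The isogeny part of Theorem~\ref{thm:main} holds in every dimension.

\begin{thm}\label{thm:isog}
Let $A$ be a simple CM abelian variety over a number field $K$, with all its
endomorphisms defined over $K$. Let $B$ be any abelian variety over $K$. If
$$
\L(A;K)\setminus\L(B;K)
$$
is finite, then $A$ is a $K$-isogeny factor of $B$.
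\end{thm}

Finiteness of this difference persists under finite base extension
\cite[Lemma 2.1]{KY}. Hence two CM abelian varieties with
$\L(A;K)\approx\L(B;K)$ have the same geometric simple factors up to isogeny.
We do not settle the case of two non-CM elliptic curves
\cite[Question 2]{KY}, because our method needs an abelian division tower.

The difficulty in passing from $\T$ to $\L$ is that one needs upper bounds for
Mordell--Weil ranks. If $B$ has larger rank over $L$ than over every proper
intermediate field, then $L\in\L(B;K)$. A field that separates two isogenous
curves must therefore arise by dividing a point, with no growth in rank.
Mazur and Rubin prevent rank growth in a cyclic extension by choosing its
ramified primes, but division by $p$ introduces no ramification at good
primes away from $p$.

We use fields generated by a sum $T+P$. Here $T$ is a torsion point of very
large order $p^n$, and $P$ is a division point of a combination of Heegner
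points, defined over an abelian extension of bounded exponent ramified at
auxiliary primes. The characters that matter then have the form
$\theta\chi$, where $\theta$ has order about $p^n$ and $\chi$ is ramified above
many auxiliary primes. In Section~\ref{sec:stab} we bound the corresponding
Selmer groups by a determinant formed from power residue symbols. For random
symbols this bound fails with probability $O(p^{-n^2})$, while there are only
$p^{O(n)}$ characters, so one choice of primes works for all of them.
Section~\ref{sec:points} constructs the points $P$.
Sections~\ref{sec:isog} and~\ref{sec:order} deduce the main theorems by
examining ramification above $p$.

Several ideas come from earlier work. The effect of a twist on local
conditions is as in \cite{MR}. The classes of Section~\ref{sec:points} are
those of Kolyvagin \cite{Ko}; \c Ciperiani and Wiles \cite{CW} used such
classes to split genus-one curves. The residue symbols between conjugate
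primes, the spins of \cite{FIMR}, cannot be prescribed. We fix them by the
pigeonhole principle and vary the other symbols, in the spirit of Smith
\cite{Sm}. For the prime $2$, when it does not split in the CM field, we
replace Heegner points by points on quadratic twists. There we use Kai's
theorem \cite{Kai}, following Koymans--Pagano \cite{KP} and Zywina \cite{Zy}.

We write $G_K$ for the absolute Galois group of $K$, and $G_{K,\Sigma}$ for
its maximal quotient unramified outside the primes above $\Sigma$. We use
duality and Euler characteristics as in \cite{NSW}, CM theory as in
\cite{ST}, and Faltings' theorems \cite{Fa}.

\section{A rank stability theorem}\label{sec:stab}

\subsection{The statement}
Fix a prime $p$, number fields $F\subseteq N\subseteq K$ with $N$ totally
imaginary and $\mu_p\subset K$, and an element $\tau\in G_F$. We assume that
we are in one of two situations:
\begin{enumerate}
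\item[(a)] $F$ is totally real, $[N:F]=2$, $\tau$ is a complex conjugation,
$K/F$ is Galois, and the primes of $F$ above $p$ split completely in $K$;
\item[(b)] $F=N=K$ and $\tau=1$.
\end{enumerate}
Let $N_\infty/N$ be Galois with group $\Gamma$ a finite free $\Z_p$-module,
and suppose that $N_\infty/F$ is Galois. Let $\Gamma^\pm$ be the subgroup on
which $\tau$ acts by $\pm1$. Let $B/K$ be an abelian variety such that
\begin{equation}\label{eq:irr}
\text{each irreducible $G_K$-constituent of $V_pB\otimes\overline\Q_p$ has
irreducible reduction.}
\end{equation}
Let $S$ be a finite set of primes of $F$ that contains those above $p$, those
below a bad prime of $B$, and those below a prime whose ramification index in
$K/N$ is divisible by $p$.

Let $K'$ and $K_0$ be the Galois closures over $F$ of $K(B[p])$ and
$K(B[p^2])$. Fix a finite Galois extension $K''/F$ containing $K_0$, and
$h_0\in G_{K_0N_\infty}$, with $h_0=1$ in situation (b). Finally, fix an
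integer $c$ and a power $m$ of $p$.

\begin{defn}
A character $\theta$ of $\Gamma$ with $\theta^{p^n}=1$ is \emph{large} on a
subgroup if its restriction has order at least $p^{n-c}$. A prime of $N$ is
\emph{silent} if $\theta$ is large on its decomposition group. Let $\Theta_n$
be the set of such $\theta$ that are large on $\Gamma^+$, are large on
$\Gamma^-$ in situation (a), and make all primes above $S$ silent.

A character $\chi$ of $G_K$ is \emph{active} at a prime $q$ of $F$ if it cuts
out a nontrivial totally ramified extension of $K_w$ for some $w\mid q$.
\end{defn}

\begin{thm}\label{thm:stab}
There is an integer $t_0$ with the following property. For each $t\ge t_0$
and all sufficiently large $n$, there is a set $Q$ of $t$ primes of $F$,
outside any prescribed finite set and with Frobenius class that of $\tau h_0$
in $K''/F$, such that
$$
\theta\chi\ \text{ does not occur in }\ B(\overline K)\otimes\overline\Q_p
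$$
whenever $\theta\in\Theta_n$ and $\chi$ is a character of $G_K$ satisfying:
\begin{enumerate}
\item $\chi^m=1$, and $\chi$ ramifies only above $Q$ and above primes silent
for $\theta$;
\item $\chi$ is active at $t_0$ or more primes of $Q$.
\end{enumerate}
\end{thm}

\subsection{Preliminary lemmas}
Choose a finite extension of $\Q_p$ over which the constituents in
\eqref{eq:irr} are defined and whose residue field $\F$ is sufficiently
large. Let $O$ be the ring of integers of the field obtained by adjoining
$\zeta_{p^n}$. Put
$$
\pi=\zeta_{p^n}-1,\qquad \nu=p^n/m,\qquad R=O/\pi^\nu,
$$
and normalize valuations in this section by $v(\pi)=1$. After enlarging $m$,
the ring $R$ is an $\F$-algebra. Characters of order dividing $m$ become
trivial in $R$. Put
$$
\cG=\Gal(K'/N),\qquad G=\Gal(K'/K),\qquad \Delta=\cG/G,\qquad \Lambda=R[\cG].
$$
The rings $R$ and $\Lambda$ are self-injective.

A quantity is \emph{bounded} if it has a bound depending only on the fixed
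data and on $t$. The letter $C$ denotes such a bound and may change from line
to line. A module is \emph{negligible} if it is killed by $\pi^C$. An
\emph{almost isomorphism} is a map with negligible kernel and cokernel; it has
an inverse up to multiplication by $\pi^C$. A module is \emph{almost
projective} (or \emph{almost free}) if it is almost isomorphic to a
projective (or free) module of bounded rank. The \emph{valuation} of a
polynomial over $R$ is the least valuation of a coefficient.

Call a map $Y\to R^s$ from a finite abelian group \emph{dense} if its image
spans an $R$-submodule with negligible quotient, and it is $\F_p[z]$-linear
for some $\F_p[z]$-module structure on $Y$, where $z$ acts on $R^s$ by an
element of positive bounded valuation.

\begin{lem}\label{lem:random}
Let $Y\to R^s$ be dense, let $u\in R^s$, and let $\Phi$ be a polynomial on
$R^s$ of valuation $O(n^2)$, with $s$ and $\deg\Phi$ bounded. Then
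$v(\Phi(u+y))=O(n^2)$ for all $y\in Y$ outside a proportion $O(p^{-n^2})$.
\end{lem}

\begin{proof}
Choose $y_1,\dots,y_s\in Y$ whose images generate the span. The uniform
distribution of $y$ is unchanged if we add $\sum f_i(z)y_i$, with independent
uniformly chosen $f_i\in\F_p[z]$ of degree less than $n^2$. For fixed $y$,
the polynomial $\Phi(u+y+\sum t_iy_i)$ in the $t_i$ has valuation $O(n^2)$.
Each $t_i=f_i(z)$ runs over $p^{n^2}$ elements whose differences have
valuation less than $Cn^2$.

A polynomial in one variable, lifted to $O$, factors over $\overline\Q_p$ into
a constant and primitive linear factors. Each such factor has valuation at
least $Cn^2$ at no more than one of our elements. This proves the assertion
for one variable, and induction on the number of variables finishes the proof.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\phi:P\to P'$ be a map of almost projective $\Lambda$-modules. If its
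cokernel is negligible, then its kernel is almost projective, of class
$[P]-[P']$ in $K_0(\Lambda)$. The dual assertion holds if its kernel is
negligible.
\end{lem}

\begin{proof}
We may suppose that $P$ and $P'$ are projective. Let $J$ be the radical of
$\F[\cG]$, so that $\Lambda/J\Lambda$ is a product of matrix rings over $R$.
By the theory of elementary divisors, there are a projective module $P''$ with
$P\simeq P'\oplus P''$ and a map $\phi':P/JP\to P''/JP''$ such that
$(\phi,\phi')$ has negligible cokernel modulo $J$. Lift $\phi'$ to $P$. As $J$
is nilpotent, $(\phi,\phi')$ has negligible cokernel. Its determinant over $R$
then has bounded valuation, so it is an almost isomorphism. This gives the
first assertion, and $R$-duality gives the second.
\end{proof}

Let $W$ be the reduction of one of the constituents in \eqref{eq:irr}. It is
an absolutely irreducible $\F[G]$-module, of dimension $d$ say. For a
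$\Lambda$-module $X$, put $X_W=(X\otimes_\F W)^G$. Then $\Lambda_W$ is a direct
sum of copies of $W\otimes R$ indexed by $\Delta$, which we call
\emph{sheets}. Right multiplication by $\cG$ permutes the sheets transitively.
For $U\subseteq\Delta$, let $P_U$ be the projection onto the sheets in $U$.

Let $f,\phi:\cM\to\Lambda_W^r$ be $R$-linear maps with $f$ bijective, and let
$U_1,\dots,U_t\subseteq\Delta$. Consider the square system
\begin{equation}\label{eq:system}
\phi(b)+\sum_i\beta_ix_i=0,\qquad
P_{U_i}\Bigl(\alpha_if(b)+s_ix_i+\sum_{j\ne i}\lambda_{ij}x_j\Bigr)=0
\quad(1\le i\le t)
\end{equation}
in the unknowns $b\in\cM$ and $x_i\in P_{U_i}\Lambda_W$. The parameters are
$s_i\in\End_R(\Lambda_W)$ and $\Lambda$-linear maps
$\alpha_i:\Lambda^r\to\Lambda$, $\beta_i:\Lambda\to\Lambda^r$ and
$\lambda_{ij}:\Lambda\to\Lambda$. Let $\Phi$ be its determinant over $R$.

\begin{lem}\label{lem:det}
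There is $t_0$, depending only on $r$ and $|\Delta|$, with the following
property. If at least $t_0$ of the $U_i$ are nonempty, then there is a
polynomial $\Phi_0(\alpha,\beta)$, of valuation zero and bounded degree, such
that for all $\alpha,\beta,s$ the valuation of $\Phi$ as a polynomial in
$\lambda$ is at most $v(\Phi_0(\alpha,\beta))$.
\end{lem}

\begin{proof}
Discard the indices with $U_i=\emptyset$. Arrange the others in pairs having
equal sets $U_i$, leaving at most $2^{|\Delta|}$ unpaired. If $t_0$ is large,
some set $U$ belongs to at least $(r+2^{|\Delta|})|\Delta|$ pairs. Call one
member of each pair its source and the other its sink.

For each $i$ that is not a sink, take the part of $\Phi$ of degree
$d|U_i|$ in the variables $\lambda_{ij}$. This replaces the $i$th equation by
$P_{U_i}\sum_{j\ne i}\lambda_{ij}x_j=0$. For a source $i$ with sink $i'$,
specialize this equation to $x_{i'}=0$, and eliminate $x_{i'}$. The
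determinant $\Phi'$ of the remaining system does not involve $s$, and its
coefficients in $\lambda$ are linear combinations of those of $\Phi$. It
suffices to show that $\Phi'$ is a nonzero polynomial in
$(\alpha,\beta,\lambda)$ over the residue field of $R$, since we can then take
one of its coefficients in $\lambda$ for $\Phi_0$.

Let $g$ run over representatives of $\Delta$ in $\cG$, acting on $\Lambda$ by
right multiplication, and let $\mu_g$ be indeterminates. Among the pairs with
set $U$, assign one to each $(l,g)$ with $1\le l\le r$, and one to each
$(i,g)$ with $i$ unpaired. Write $x_{l,g}$ and $x'_{i,g}$ for the unknowns at
their sources. Specialize the equations at their sinks to
$$
\mu_gx_{l,g}=P_Ug^{-1}f(b)_l,\qquad \mu_gx'_{i,g}=P_Ug^{-1}x_i .
$$
At every other sink, require the unknown at its source to vanish. Specialize
the remaining equations to
$$
\phi(b)_l+\sum_g g\,x_{l,g}=0,\qquad P_{U_i}\sum_g g\,x'_{i,g}=0 .
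$$
Elimination gives $(\phi+\Xi f)b=0$ and $\Xi x_i=0$, where
$\Xi=\sum_g\mu_g^{-1}gP_Ug^{-1}$. Since the translates of $U$ cover $\Delta$,
the operator $\Xi$ acts on each sheet by a nonempty sum of distinct
$\mu_g^{-1}$. Thus $\Xi$ is invertible. So is $\phi+\Xi f$, because the part of
its determinant of top degree in the $\mu_g^{-1}$ is $\det(\Xi f)\ne0$.
\end{proof}

\subsection{From points to cohomology classes}
Let $K_n$ be the compositum of $K_0$ and the fixed field of $p^n\Gamma$, and
put $\cG_n=\Gal(K_n/N)$. The group $\Gamma'=\Gal(K''N_\infty/K'')$ is open in
$\Gamma$ and central in $\Gal(K''N_\infty/N)$. If $\theta$ is large on a
subgroup, then $\theta(\gamma)-1$ has bounded valuation for some $\gamma$ in
any given subgroup of bounded index. Central elements act trivially on
cohomology. Hence, for $\theta\in\Theta_n$, restriction of $H^1(\,\cdot\,,R(\theta))$
from $K'$ to $K_n$ or $K_nK''$ is an almost isomorphism onto the invariants,
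both globally and at the primes above $S$. Similarly, $H^0$ and $H^2$ are
negligible at a silent prime, and so is $H^1$ if that prime does not divide $p$.

\begin{lem}\label{lem:free}
For $\theta\in\Theta_n$ there is a set $\Sigma$ of primes of $N$, consisting of
those above $S$ and of $r_0$ primes split completely in $K_n$, with the
following properties. The number $r=r_0+[N:\Q]/2$ is bounded independently of
$t$. The modules
$$
H=H^1(G_{K',\Sigma},R(\theta)),\qquad H^*=H^1(G_{K',\Sigma},R(\theta^{-1})),
\qquad \cH=\bigoplus_{w\mid\Sigma}H^1(K'_w,R(\theta))
$$
are almost free over $\Lambda$, of ranks $r$, $r$ and $2r$, and $H\to\cH$ has
negligible kernel.
\end{lem}

\begin{proof}
The socle of $H^1(G_{K',S},R(\theta^{\pm1}))$ has dimension at most
$\dim H^1(G_{K',S},\F_p)+1$, so these modules have boundedly many generators.
Their restrictions to $K_n$ are therefore detected by boundedly many Frobenius
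elements. Put the corresponding primes in $\Sigma$. Then localization at
$\Sigma$ has negligible kernel on $H$ and on $H^*$. By Poitou--Tate duality,
$H^2(G_{K',\Sigma},R(\theta^{\pm1}))$ is almost isomorphic to the sum of the
local groups $H^2$, hence to $\Lambda^{r_0}$. The groups $H^0$ are negligible.

The inertia groups in $\cG$ outside $\Sigma$ have order prime to $p$. So the
cohomology is computed by a complex of projective $\Lambda$-modules of bounded
rank in degrees $0,1,2$. By Tate's formula its class is
$-\frac12[N:\Q]\,[\Lambda]$; allowing ramification at the remaining primes
ramified in $K'/N$ would not change this class. Three applications of
Lemma~\ref{lem:proj} show that $H$ and $H^*$ are almost free of rank $r$.

The same argument shows that, for $w\mid v\mid p$ with decomposition group
$\cG_w$, the module $H^1(K'_w,R(\theta))$ is almost free over $R[\cG_w]$ of rank
$[N_v:\Q_p]$. Each of the $r_0$ split primes contributes $\Lambda^2$ to $\cH$,
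and the other primes contribute negligibly.
\end{proof}

For each $v\in\Sigma$ choose a prime $w(v)$ of $K'$ above it, with
$w(\tau v)=\tau w(v)$ when $v\mid p$. Inducing the local almost isomorphisms
above gives a map $\cH\to\Lambda^{2r}$. Write $b(a)\in\Lambda^{2r}$ for the image
of the localization of a global class $a$. For $v\mid p$ we have
$\cG_{w(v)}\subseteq G$. Thus, in the coordinates belonging to $v$, the sheet
of $g\in\cG$ records the localization at the prime of $K$ below $gw(v)$.

Now let $q$ be a prime of $F$, given together with a prime $w_q$ of $K_n$ whose
Frobenius over $F$ is $\tau$. The group $\cG_n$ permutes the primes above $q$
simply transitively. Evaluating cocycles on a generator of tame inertia and on
a Frobenius element gives coordinates
$$
(x_q,y_q):\ \bigoplus_{w\mid q}H^1(K'_w,R)\xrightarrow{\ \sim\ }\Lambda^2 .
$$
We normalize them by Kummer theory, using a fixed $p$th root of unity and a
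uniformizer $\varpi_q$ to be chosen below. So $x_q$ is given by valuations, and
$y_q$ by power residue symbols.

\begin{lem}\label{lem:class}
Let $Q$ be a set of such primes, none below $\Sigma$, and let $\chi$ satisfy
condition (1) of Theorem~\ref{thm:stab}. If $\theta\chi$ occurs in
$B(\overline K)\otimes\overline\Q_p$, then for some $W$ there is a class
$$
a\in H^1(G_{K',\Sigma\cup Q},R(\theta))_W,\qquad \pi^{\lfloor\nu/2\rfloor}a\ne0,
$$
with the following properties.
\begin{enumerate}
\item For $q\in Q$ there are a set $U_q\subseteq\Delta$, nonempty if $\chi$ is
active at $q$, and an operator $s_q$ acting on each sheet by an element of
$\F_p$, such that $x_q(a)\in P_{U_q}\Lambda_W$ and
$P_{U_q}(y_q(a)+s_qx_q(a))=0$.
\item The vector $b(a)$ lies in a submodule $\cM\subseteq\Lambda_W^{2r}$ that
depends only on $\theta$, the constituent, and the components of $\chi$ above
$p$. There is a $\Lambda$-linear $f:\Lambda^{2r}\to\Lambda^r$, depending on the
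same data, that maps $\cM$ bijectively onto $\Lambda_W^r$ and makes
$f\circ b:H\to\Lambda^r$ an almost isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The character $(\theta\chi)^{-1}$ also occurs. So the Kummer map gives a
nonzero class in the Bloch--Kato Selmer group of $V\otimes\theta\chi$ for some
constituent $V$. Let $\mathbf T$ be the $O$-lattice in this twist that is cut out
by $T_pB$. Choose an integral multiple of our class that is primitive modulo
torsion. Its reduction in $H^1(K,W\otimes R(\theta))$ has annihilator $\pi^\nu$.
It is unramified at the good primes not dividing $p$ at which $\chi$ is
unramified, and $\pi^C$ kills it at all silent primes not dividing $p$. Let $a$
be $\pi^C$ times its restriction to $K'$. This restriction has negligible
kernel, because $H^0(K',W\otimes R(\theta))$ is negligible.

For (1), let $w\mid q$. Then $G_{K_w}$ acts trivially on $B[p^2]$, and $\theta$
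is trivial on it. If $\chi$ is trivial at $w$, the class is unramified.
Otherwise let $\zeta$ generate $\chi(G_{K_w})$. The local cohomology of
$V\otimes\chi$ vanishes by the Weil bounds, so each class in
$H^1(K_w,\mathbf T)$ has the form $\sigma\mapsto(\sigma-1)u/(\zeta-1)$ with
$u\in\mathbf T$. Its reduction is $u$ times the homomorphism
$(\chi-1)/(\zeta-1):G_{K_w}\to\F_p$. This homomorphism is ramified exactly when
$\chi$ cuts out a totally ramified extension. Let $U_q$ consist of those $w$.

For (2), let $w\mid p$ be a prime of $K$. Up to negligible torsion, the local
Bloch--Kato group is free over $O$, of rank $d_w$ equal to the dimension of the
part of $\mathrm{Lie}(B_{K_w})\otimes_{\Q_p}\overline\Q_p$ cut out by an
idempotent defining $V$. For an endomorphism of $B$, the trace on
$\mathrm{Lie}(B)$ plus its image under any complex conjugation equals the trace
on $V_pB$. Hence, in situation (a),
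$$
d_{gw(v)}+d_{g\tau w(v)}=d\,[N_v:\Q_p]\qquad(g\in\cG).
$$
In both situations we obtain $\sum_{v\mid p}d_{gw(v)}=d\,[N:\Q]/2$. The class is
unramified at the $r_0$ split primes. So in each sheet $b(a)$ lies in a free
direct summand of rank $rd$. Let $\cM$ be the sum of these summands.

Since $\F[G]\to\End(W)$ is surjective, a general $f$ with entries in $\F[G]$ is
bijective on each summand. Thus $\det(f|_\cM)$ has valuation zero as a
polynomial in the entries of $f$. Fix an almost isomorphism $\Lambda^r\to H$.
By Lemma~\ref{lem:free} and self-injectivity, the determinant of its composite
with $f\circ b$ is a polynomial in $f$ of bounded valuation. Since $\F$ is
large, both polynomials attain their valuations at one $f$.
\end{proof}

\subsection{Choosing the primes}
Fix $n$. Let $S'$ be a finite set of primes of $F$ that contains those below
$\Sigma$ for every $\theta$, and such that the ring of $S'$-integers of $K_n$ is
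principal. Its size need not be bounded. Let $\varpi_q$ be a generator of $w_q$
in this ring. Let $\Omega$ be obtained from $K_nK''$ by adjoining the $p$th roots
of the $S'$-units of $K_n$, and put $Y=\Gal(\Omega/K_nK'')$. A prime of
$\Omega$ has \emph{label} $h\in Y$ if its Frobenius over $F$ is $\tau h_0h$. We
write $q$ and $w_q$ for the primes of $F$ and $K_n$ below it. The label
determines the restrictions of $y_q$ to $H$ and $H^*$.

Two observations will be used to check density. First, the characters
\begin{equation}\label{eq:four}
\theta,\quad\theta^{-1},\quad\theta^\tau,\quad\theta^{-\tau}
\end{equation}
(only the first two in situation (b)) differ pairwise, at some element of
$\Gamma'$, by an element of bounded valuation. Suppose that $\Gamma'$ acts by
these characters on the summands of a direct sum. A $\Gamma'$-stable
$R$-submodule then has negligible quotient as soon as each of its projections
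does. Second, choose $\gamma\in\Gamma'\cap\Gamma^+$ with $v(\theta(\gamma)-1)$
bounded. Then $z=\gamma+\gamma^{-1}-2\in\F_p[\Gamma']$ has the same image under
all the characters \eqref{eq:four}, and this image has positive bounded
valuation.

\begin{lem}\label{lem:labels}
The map sending a label $h$ to $(y_q|_H,y_q|_{H^*})$ is the sum of a constant
and a dense map.
\end{lem}

Here and below we identify almost free modules with free ones by fixed almost
isomorphisms.

\begin{proof}
In situation (a), the Frobenius of $w_q$ is $(\tau h_0h)^2$. On it, a class $a$
takes a constant value plus $a(h)+a(\tau h\tau)$. In situation (b) the value is
$a(h)$. Restriction to $K_nK''$ has negligible kernel, so the functionals
$a\mapsto a(h)$ span $\Hom_R(H,R)\simeq\Hom_\Lambda(H,\Lambda)$ up to a
negligible quotient. The same holds for $H^*$. The resulting maps on $Y$ are
equivariant for the characters \eqref{eq:four}, and the two observations apply.
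\end{proof}

\begin{lem}\label{lem:links}
Fix labels $h_1,\dots,h_t$. For each family $\xi=(\xi_{ij})_{i<j}$ of functions
$\cG_n\to\F_p$, there is a set $Q_\xi$ of $t$ distinct primes with these labels,
outside any prescribed finite set, such that the following holds for every
$\theta\in\Theta_n$. There is a dense map $\xi\mapsto\lambda(\xi)$ to the
matrices over $\Lambda$ with zero diagonal such that, for each
$a\in H^1(G_{K',\Sigma\cup Q_\xi},R(\theta))$, some
$a'\in H^1(G_{K',\Sigma\cup Q_0},R(\theta))$ satisfies
$$
\bigl(b(a'),x(a'),y(a')\bigr)=\pi^C\bigl(b(a),\,x(a),\,y(a)-\lambda(\xi)x(a)\bigr).
$$
\end{lem}

\begin{proof}
We treat situation (a); in situation (b), replace $1+\tau$ by $1$. Let
$\ell(q,q')$ be the function on $\cG_n$ whose value at $g$ is the $p$th power
residue symbol of $g\varpi_q$ at $w_{q'}$. For $q'=q$ we omit $g=1$.

The field obtained from $\Omega$ by adjoining the $p$th roots of all
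$g\varpi_q$ is Galois over $F$, since $\tau$ fixes $w_q$. Its group over
$\Omega$ is the space of functions $\cG_n\to\F_p$, and $\tau$ acts on it, up to
sign, through conjugation on $\cG_n$. These fields are linearly disjoint over
$\Omega$ as $q$ varies, by ramification. Let $q'$ run over the primes with a
given label. By the Chebotarev theorem, the functions $\ell(q,q')$ for distinct
$q$ are then independent, and each is uniformly distributed on a coset of the
image of $1+\tau$.

Extend natural density to a finitely additive measure on all subsets. For each
$i$, choose a set $X_i$ of positive measure, consisting of primes with label
$h_i$, on which the following finite data are constant: the local classes of
$\varpi_q$ modulo $p$th powers above $S'$, the function $\ell(q,q)$, and the
cosets just mentioned for the labels $h_1,\dots,h_t$. Fix base points
$\ell_{ij}$ in these cosets. We choose $q_i\in X_i$ successively so that
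$$
\ell(q_i,q_j)=\ell_{ij}+(1+\tau)\xi_{ij}\qquad(i<j).
$$
This is possible because, among independent events of equal positive measure,
only finitely many can meet a given set of positive measure in a null set. So
almost any $q_1\in X_1$ leaves subsets of $X_2,\dots,X_t$ of positive measure,
and we continue with these subsets.

The group $H^1(G_{K_n,S'\cup Q_\xi},\mu_p)$ is the direct sum of the $S'$-units
modulo $p$th powers and the free $\F_p[\cG_n]$-module on the $\varpi_{q_i}$.
Matching generators gives a $\cG_n$-isomorphism with the group for $Q_0$. It
preserves the localizations above $S'$, the valuations, the residue symbols of
units, and the functions $\ell(q_i,q_i)$. For $i<j$ the function
$\ell(q_i,q_j)$ changes by $\eta=(1+\tau)\xi_{ij}$. By Hilbert reciprocity,
$\ell(q_j,q_i)(g^{-1})$ changes by $\eta(g)$ times a unit depending only on the
action of $g$ on $\mu_p$.

Tensor with $R(\theta)\otimes\mu_p^{\otimes-1}$ and take invariants under
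$\Gal(K_n/K')$. This gives the stated comparison. The pair
$(\lambda_{ji},\lambda_{ij})$ depends only on $\xi_{ij}$, and each entry is the
sum of a term from $\xi_{ij}$ and a term from $\tau\xi_{ij}$. Under translation
of $\xi_{ij}$ by $\Gamma'$, the four terms transform by the characters
\eqref{eq:four}. As $\xi_{ij}$ runs over the indicator functions of points, each
term runs over unit multiples of all elements of $\cG$. Density now follows
from the two observations.
\end{proof}

We can now prove Theorem~\ref{thm:stab}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $t_0$ from Lemma~\ref{lem:det}, for the largest possible $r$. By a
\emph{case} we mean a choice of $\theta\in\Theta_n$, a constituent, local
characters of order dividing $m$ above $p$, and data $(U_i,s_i)_{i\le t}$ as in
Lemma~\ref{lem:class} with at least $t_0$ of the $U_i$ nonempty. There are
$p^{O(n)}$ cases, and each determines $\cM$ and $f$.

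Fix a case and labels $h_1,\dots,h_t$, and consider the classes in
$H^1(G_{K',\Sigma\cup Q_\xi},R(\theta))$. Pairing them with $H^*$ and applying
global reciprocity gives a relation
$$
\phi(b)+\sum_i\beta_ix_i=0 .
$$
Here $\phi:\Lambda^{2r}\to\Lambda^r$ is independent of the primes, and $\beta_i$
is, up to a unit, $\pi^C$ times the transpose of $y_{q_i}|_{H^*}$.

Next choose $f':\Lambda^r\to H$ with $f'\circ f\circ b=\pi^C$ on $H$, and put
$\alpha_i=y_{q_i}\circ f'$. The map $\pi^Cy-\alpha\circ f\circ b$ vanishes on
$H$, which is the kernel of $x$. Since $\Lambda$ is self-injective, on the
classes for $Q_0$ this map equals $\lambda^0x$ for some matrix $\lambda^0$ over
$\Lambda$. By Lemma~\ref{lem:links}, the classes for $Q_\xi$ satisfy
$$
\pi^Cy=\alpha f(b)+\bigl(\lambda^0+\pi^C\lambda(\xi)\bigr)x
$$
after multiplication by a bounded power of $\pi$. Consequently, a class $a$ as
in Lemma~\ref{lem:class} gives, after such a multiplication, a solution $(b,x)$
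of \eqref{eq:system}. The off-diagonal parameters are those of
$\lambda^0+\pi^C\lambda(\xi)$, and the diagonal ones do not depend on $\xi$.

Choose the labels uniformly at random. By Lemmas~\ref{lem:labels}
and~\ref{lem:random}, in each case $v(\Phi_0(\alpha,\beta))=O(n^2)$, except with
probability $O(p^{-n^2})$. For large $n$ we can therefore fix labels that work
in all cases. By Lemma~\ref{lem:det}, in each case $\Phi$ then has valuation
$O(n^2)$ as a polynomial in $\lambda$. Now choose $\xi$ at random. By
Lemmas~\ref{lem:links} and~\ref{lem:random}, some $\xi$ gives $v(\Phi)=O(n^2)$ in
all cases. Put $Q=Q_\xi$.

Suppose that some $\theta\chi$ as in the theorem occurs, and take $a$ from
Lemma~\ref{lem:class}. By Cramer's rule, $\pi^{O(n^2)}$ kills $b(a)$ and $x(a)$.
It then kills $a$, by Lemma~\ref{lem:free}. Since $\nu=p^n/m$, this is
impossible for large $n$.
\end{proof}

\section{Dividing points without gaining rank}\label{sec:points}

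In this section $A$ is a simple CM abelian variety over a number field $k$,
with all endomorphisms defined over $k$. Put $D=\End(A)\otimes\Q$ and
$D_p=D\otimes\Q_p$. The field $k$ contains the reflex field $N_0$. Let $F_0$ be
the maximal real subfield of $N_0$.

\subsection{Heegner points}

\begin{lem}\label{lem:ring}
Let $M$ be a totally imaginary quadratic extension of a totally real field $F$.
There is a finitely generated group $\mathcal U\subset M^\times$, stable under
conjugation, with the following property for every $m\geq1$. For almost every
prime $q$ of $F$ whose Frobenius in $M(\mu_m,\mathcal U^{1/m})$ is a complex
conjugation, there is a character $\psi_q$ of $\A_M^\times/M^\times\A_F^\times$ of
order $m$ that is totally ramified at $q$ and unramified elsewhere.
\end{lem}

\begin{proof}
Choose a finite set of primes of $F$ whose inversion kills the class groups of
$F$ and $M$, and let $\mathcal U$ be the resulting unit group in $M$. The prime
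$q$ is inert in $M$, and $m$ divides $\Nm q+1$. A character of order $m$ of
$(\O_M/q)^\times$ is trivial on $\mathcal U$ and on $(\O_F/q)^\times$, and so
defines $\psi_q$.
\end{proof}

Choose an algebraic Hecke character $\psi$ of $N_0$ whose infinity type is the
reflex norm, and whose restriction to $\A_{F_0}^\times$ is the norm character
times the quadratic character of $N_0/F_0$. On $G_k$, the CM character of $A$ is
$\psi\omega$ for a character $\omega$ of finite order. Multiply $\psi$ by a
character from Lemma~\ref{lem:ring} whose order exceeds $2$ and is divisible by
that of $\omega$, ramified at an inert prime $v_0$ of arbitrarily large residue
characteristic $\ell_0$. After this change:
\begin{itemize}
\item $k(\omega)/k$ is totally ramified above $v_0$;
\item the automorphic induction of $\psi$, which has parallel weight $2$ and
trivial central character, is supercuspidal at $v_0$.
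\end{itemize}

Let $p\ne\ell_0$. Let $\a=(p)$, or let $\a$ be a prime $\p\mid p$ of $D$ when
$\End(A)\otimes\Z_p$ is a product of copies of $\Z_p$. Fix $0\ne e\in A[\a^\infty]$.
The image of $G_{k(\omega)}$ generates an order in $D_p$ and fixes no nonzero
vector of $V_pA$. Hence there are $j\ge1$ and an $\O_D$-stable lattice
$\fb\subseteq p^{-j}T_\a A$ such that:
\begin{equation}\label{eq:j}
\parbox{0.85\textwidth}{if a $G_{k(\omega)}$-stable set spans $\fb$ over
$\O_D\otimes\Z_p$, then the images in $A[\a^\infty]$ of the differences of its
elements generate a group containing $e$.}
\end{equation}
If $\a=\p$, $e\in A[\p]$, and $G_{k(\omega)}$ acts nontrivially on $A[\p]$, we take
$j=1$. Otherwise we take $j\ge2$.

Let $K_1$ be any number field, Galois over $\Q$, that contains
$k(\omega,A[p^j])$. Let $\Sigma_0$ be a finite set of rational primes that
contains $p$ but not $\ell_0$. By Krasner's lemma and weak approximation, there
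is a totally real extension $F/F_0$ in which $v_0$ splits, and whose completions
above $\Sigma_0$ contain those of $K_1$. Put $N=FN_0$, and let $\Pi$ be the
automorphic induction to $F$ of the base change of $\psi$ to $N$.

We use two known results. First, as $\Pi$ is supercuspidal at a prime above
$v_0$, a quadratic twist can be given either root number by changing only the
component at that prime \cite{Wa}. By \cite[Theorem B]{FH}, among the quadratic
twists with prescribed components at finitely many other places there is
therefore one whose $L$-function has a simple zero at the centre, and one whose
$L$-function does not vanish there. So there are a quadratic character $\delta$
and a totally imaginary quadratic extension $M/F$, both split above $\Sigma_0$,
such that the $L$-function of $\Pi\otimes\delta$ over $M$ has a simple zero at
the centre. We may also require that each of $F/F_0$, $F(\delta)/F$ and $M/F$ is
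totally ramified at its own auxiliary prime, of arbitrarily large residue
characteristic, at which the other two are unramified. We always do so.

Second, let $A'/F$ be the abelian variety attached to $\Pi\otimes\delta$. By the
Gross--Zagier formula of \cite[Chapter 1]{YZZ}, there are a morphism $\Psi$ from
a Shimura curve to $A'$, equivariant for almost all Hecke operators, and a CM
point $x$ over a ring class field $H$ of $M$, such that
$$
y=\Tr_{H/M}\Psi(x)\in A'(M)
$$
has infinite order. Take the level sufficiently small. For almost every inert
prime $q$ there is then a CM point $x_q$, defined over the ring class field $H_q$
obtained by adding $q$ to the conductor, such that $H_q/H$ is cyclic of degree
$\Nm q+1$ and totally ramified above $q$, and
\begin{equation}\label{eq:euler}
\Tr_{H_q/H}\Psi(x_q)=a_q\Psi(x),\qquad
\Psi(x_q)\equiv\Fr_q\Psi(x)\quad\text{at all primes above }q.
\end{equation}
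Here $a_q\in\End_F(A')$ is the Hecke operator, which reduces to
$\Fr_q+\Nm q\,\Fr_q^{-1}$; see \cite[\S4]{Ne}.

Put
$$
k'=k(\omega,A[\a^j])\,M\,F(\delta),\qquad K=K_1\,M\,F(\delta).
$$
We are in situation (a) of Section~\ref{sec:stab}. Let $N_\infty/N$ be cut out by
the logarithm of the $p$-adic character attached to $\psi$. This identifies
$\Gamma$ with an additive subgroup of $D_p$, on which $\tau$ acts by complex
conjugation. We have $K(A[p^\infty])=KN_\infty$, and an element
$X\in\Gal(KN_\infty/K)\subseteq\Gamma$ acts on $T_pA$ by $\exp X$.

\begin{prop}\label{prop:heegner}
Let $K_0/F$ be a finite Galois extension containing $K$. There are
$h_0\in G_{K_0N_\infty}$, a finite Galois extension $K''/F$ containing $K_0$, a
power $m$ of $p$, and an integer $s$, with the following property. Let $Q$ be a
set of more than $s$ primes, outside a fixed finite set, with Frobenius class
that of $\tau h_0$ in $K''$. Then there are an abelian extension $k^\flat/k'$ of
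exponent dividing $m$, a point $P\in A(k^\flat)$, and an element
$\iota\in\Gal(Kk^\flat/K)$ in the group generated by inertia above $Q$, such that:
\begin{enumerate}
\item $\iota P=P+e$;
\item $Kk^\flat/K$ is unramified outside $Q$, $p$ and the bad primes of $A_K$;
\item every character $\chi$ of $\Gal(Kk^\flat/K)$ with $\chi(\iota)\ne1$ is
active at $|Q|-s$ or more primes of $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $k(\omega)F(\delta)$ the Tate modules of $A'$ and $A$ share a constituent,
so there are nonzero homomorphisms $A'\to A$. The identity component of their
common kernel is stable under the Hecke field, which is totally real of degree
$\dim A'$. It is therefore zero. Choose one such homomorphism $\varphi$ with
$\varphi(\tau y)$ of infinite order.

We first choose $h_0$. Put $K^\dagger=K_0(A[p^\infty],\mathcal U^{1/p^\infty})$, and
let $\mathcal X$ be the Galois group over $K^\dagger$ of the field of $p$-power
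division points of $y$ and $\tau y$. Let
$\kappa_y,\kappa_{\tau y}:G_{M(A'[p^\infty])}\to T_pA'$ be the Kummer maps, which
are $G_M$-equivariant. For $h\in G_{K^\dagger}$ put
$$
u(h)=-\tau\kappa_y\bigl((\tau h)^2\bigr)=-\kappa_{\tau y}(h\cdot\tau h\tau).
$$
Fix a prime $\p\mid p$ of $D$. The group $\Gal(K^\dagger/K_0)$ has no first
cohomology with coefficients in $V_\p A$, since neither the trivial nor the
cyclotomic character occurs in $V_\p A$. So the $\p$-component of
$\varphi\kappa_{\tau y}$ is nonzero on $\mathcal X$. If it vanished on the
$G_M$-span of $(1+\tau)\mathcal X$, then $\mathcal X\otimes\Q$ would have a nonzero
$G_F$-quotient on which $\tau=-1$. But the constituents of
$\mathcal X\otimes\overline\Q_p$ are twists of those of $V_pA'$, so they are odd
and two-dimensional. Thus, for $h$ outside a proper subspace, some
$\varphi(gu(h))$ with $g\in G_M$ has nonzero $\p$-component. Choose $h_0$ outside
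these finitely many subspaces, and put $u=u(h_0)$.

The set $\{\varphi(gu):g\in G_M\}$ spans $V_pA$ over $D_p$. It is stable under
the Galois group of $k(\omega)MF(\delta)$, which acts on $V_pA$ through the same
image as $G_{k(\omega)}$ because of the auxiliary ramification. Multiply the set
by an element of $D_p$ so that it spans $\fb$, and let $m\ge p^j$ clear the
denominator of that element. After composing $\varphi$ with a suitable
endomorphism of $A$, we conclude from \eqref{eq:j} that the torsion points
$$
e_g=\varphi(gu)/m\qquad(g\in G_M)
$$
lie in $A[\a^j]$, and that the group $Z$ generated by the $e_g-e_1$ contains $e$.
Let $K''$ contain $K_0(A'[m],y/m,\mathcal U^{1/m})$.

For $q\in Q$, let $M_q/M$ be cut out by $\psi_q$, and let $\sigma_q$ generate its
Galois group. On $A'[m]$ we have $a_q=\tau-\tau=0$, so $a_q/m$ is an
endomorphism. By \eqref{eq:euler}, the point
$$
z_q=\Tr_{H_q/M_q}\Psi(x_q)-(a_q/m)y
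$$
has trace zero to $M$. Let $w$ be a place with Frobenius $\tau h_0$ in $K''$. The
reduction of $z_q$ at $w$ is that of
$$
\bigl((\Nm q+1)\Fr_q-a_q\bigr)(y/m)=\Nm q\,\Fr_q^{-1}(\Fr_q^2-1)(y/m)=u/m .
$$
As $M_q/M$ is totally ramified at $q$, the point $\varphi(z_q)$ reduces to $e_g$ at
$gw$ for every $g\in G_M$.

The cocycle on $\Gal(k'M_q/k')$ sending $\sigma_q$ to $\varphi(z_q)-e_1$ defines a
class $\mathsf d_q\in H^1(k',A)[m]$. Coboundaries reduce to zero on inertia at
good primes. Hence, at a good prime not dividing $p$, any lift of $\mathsf d_q$ to
$H^1(k',A[m])$ is unramified away from $q$, and takes the value $e_g-e_1$ on
inertia elements at $gw$ that induce $\sigma_q$. The same reasoning applies to
$A/Z$, where these values vanish. So the images of the $\mathsf d_q$ in
$H^1(k',A/Z)$ lie in a fixed finite group. Let $s$ be its order. Omitting at
most $s$ primes from $Q$, we may assume that these images have sum zero. Then
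$\sum_q\mathsf d_q$ comes from a homomorphism $\mathsf c:G_{k'}\to Z$.

Let $k^\flat$ be cut out by $\mathsf c$ and the remaining $\psi_q$; then (2) holds.
The class $\sum\mathsf d_q$ dies on the common kernel of the $\psi_q$. So there is
$P\in A(k^\flat)$ with $\sigma P-P=\mathsf c(\sigma)$ on that kernel. For each
remaining $q$, the group generated by inertia above $q$ contains an element
$\iota$ with $\mathsf c(\iota)=e$ on which all the characters $\psi_{q'}$ are
trivial. This proves (1).

Finally, write $\chi=(\rho\circ\mathsf c)\prod\psi_q^{b_q}$, where $\rho$ is a
character of $Z$ with $\rho(e)\ne1$. For $q'\ne q$, the character $\psi_{q'}$ is
trivial at the inert prime $q$. So all values of $\chi$ on decomposition groups
above $q$ lie in the nontrivial cyclic $p$-group generated by $\rho(Z)$ and
$\psi_q^{b_q}(\sigma_q)$. The values $\rho(e_g-e_1)\psi_q^{b_q}(\sigma_q)$ on inertia
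generate this group, so one of them is a generator. Thus $\chi$ is active at $q$.
\end{proof}

\subsection{Points on quadratic twists}
When $p=2$, the primes ramified in $MF(\delta)$ must be put in $S$, and we have
no control over them. If $2$ does not split in $D$, we use the following
substitute.

Let $A$ be a CM elliptic curve, let $p=2$, and let $e$ have order $2$. Let
$K=k'$ be a finite extension of $k(A[4])$, and put $N_\infty=K(A[2^\infty])$. This
is situation (b), and again $\Gamma\subset D_2$ by the logarithm.

\begin{prop}\label{prop:twist}
Let $X_0\in\Gamma$, and let $\Gamma_0\subseteq\Gamma$ be an open subgroup. Let $Q$
be a set of $2t_0$ primes of $K$, outside a fixed finite set, with Frobenius in
$\Gamma_0$. Then the conclusions of Proposition~\ref{prop:heegner} hold with
$m=2$ and $s=t_0$, except that $k^\flat/K$ may also ramify at primes with
Frobenius in $\pm X_0+\Gamma_0$.
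\end{prop}

\begin{proof}
Write $A:Y^2=(X-r_1)(X-r_2)(X-r_3)$ with $e=(r_1,0)$. Put $l_0=b$ and
$l_i=a-r_ib$. Kai's theorem \cite[\S13]{Kai} (see also \cite{Zy}) gives a finite
set $S_0$ of primes with the following property. For every finite
$S_1\supseteq S_0$, there are $S_1$-integers $a,b$, as close as we wish to given
values at the primes of $S_1$, such that each $l_i$ generates a prime ideal in
the ring of $S_1$-integers. Include in $S_0$ the primes above $2$ and those at
which the equation has bad reduction.

Choose four more primes with Frobenius in $X_0+\Gamma_0$, and assign one to each
$l_i$. Assign half of $Q$ to $l_0$ and half to $l_1$. At each of these primes,
require the assigned form to have valuation one and the other forms to be
units. At $S_0$, take $a$ close to $1$ and $b$ close to a sufficiently divisible
power of a uniformizer. Then each $l_i$ is a local square there, with Artin
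symbol in $\Gamma_0$. By Artin reciprocity, the one remaining prime dividing $l_i$
has Frobenius in $-X_0+\Gamma_0$.

Let $k^\flat=K(\sqrt{l_0},\dots,\sqrt{l_3})$, and let $\iota$ change the signs of
$\sqrt{l_0}$ and $\sqrt{l_1}$ only. It is a product of two inertia elements above
$Q$. A point with $X=a/b$ is fixed by $\iota$, and satisfies $X-r_i=l_i/l_0$. By
$2$-descent it equals $2P$ with $P\in A(k^\flat)$, and $\iota P-P=e$. A character
with $\chi(\iota)\ne1$ involves exactly one of $l_0$ and $l_1$, so it is active at
half of $Q$.
\end{proof}

\subsection{Adding a torsion point}
We work in the setting of either proposition. Let $B/k$ be an abelian variety
that has good reduction above $p$ and satisfies \eqref{eq:irr} over $K$. Choose
$S$ as in Section~\ref{sec:stab}, containing also the primes below bad primes of
$A_K$.

Let $T_n\in A[\a^\infty]$ be points of order $p^{n+O(1)}$. A closed subgroup
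$\Gamma_*\subseteq\Gamma$ \emph{moves $T_n$ by $e$} if, for some $c$ and all large
$n$, there is $X\in p^{n-c}\Gamma_*$ with $(\exp X)T_n=T_n+e$.

\begin{prop}\label{prop:step}
Suppose that the following groups move $T_n$ by $e$: the group $\Gamma^+$, the
decomposition groups above $S$, at least one inertia group above $p$, the group
$\Gamma^-$ in situation (a), and in situation (b) all $\Z_2X$ with
$X\in\pm X_0+\Gamma_0$, with a common $c$. Suppose also that
$\L(A;k)\setminus\L(B;k)$ is finite.

Then there is a power $m$ of $p$ such that, for all large $n$, there are an
abelian $p$-extension $L/k'$, an element $z\in\Gal(L/k')$ and a point $P'\in B(L)$
with the following properties:
\begin{enumerate}
\item $L$ lies in the compositum of $k'(T_n)$ with an abelian extension of $k'$ of
exponent dividing $m$;
\item $z$ is induced by every $m$th power $\sigma\in G_K$ with $\sigma T_n=T_n+e$;
\item $e'=zP'-P'$ is a torsion point of the same order as $e$.
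\end{enumerate}
Moreover, $e'$ reduces to zero at every place above $p$ whose inertia group moves
$T_n$ by $e$.
\end{prop}

\begin{proof}
Take $h_0,K'',m$ from Proposition~\ref{prop:heegner}. In situation (b), take
$m=2$ and let $K''$ contain the fixed field of $\Gamma_0$. Apply
Theorem~\ref{thm:stab} with $t=t_0+s$, with $n$ increased by a constant, and with
$c$ sufficiently large. For the resulting set $Q$, take $k^\flat$, $P$ and $\iota$ as
above, and put
$$
L=k'(T_n+P).
$$
An element $\sigma$ as in (2) fixes $P$, so it sends $T_n+P$ to $T_n+P+e$. Lift
$\iota$ to a product of inertia elements above $Q$. This lift fixes $T_n$, so it
has the same effect. Both therefore induce one element $z$. Since $e\in A(k')$,
the order of $z$ is that of $e$.

A character of $\Gal(LK/K)$ that is nontrivial on $z$ has the form $\theta\chi$,
with $\theta$ a character of $\Gal(K(T_n)/K)$ and $\chi$ a character of
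$\Gal(Kk^\flat/K)$. The two descriptions of $z$ give
$\theta(\sigma)=\chi(\iota)\ne1$. Extend $\theta$ to $\Gamma$. It is large on every
subgroup that moves $T_n$ by $e$. Thus $\theta$ and $\chi$ satisfy the hypotheses
of Theorem~\ref{thm:stab}, and $z$ acts trivially on $B(L)\otimes\Q$.

By (2), the element $z$ lies in the inertia group of $L/k'$ at each place whose
inertia group in $\Gamma$ moves $T_n$ by $e$. As there is such a place above $p$,
the element $z$ fixes the prime-to-$p$ torsion of $B(L)$. As a product of inertia
elements above $Q$, it also fixes the $p$-power torsion.

The degree of $L$ tends to infinity with $n$, since $Lk^\flat$ contains $k'(T_n)$
and $m$ is fixed. By \cite[Lemma 2.1]{KY}, for large $n$ we have $L=k'(P')$ with
$P'\in B(L)$. Then $e'=zP'-P'$ is a torsion point fixed by $z$, so
$z^iP'=P'+ie'$. Since $P'$ generates $L$, the order of $e'$ equals that of $z$.
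The last assertion holds because inertia acts trivially on reductions.
\end{proof}

\section{Recovering the isogeny class}\label{sec:isog}

We apply Proposition~\ref{prop:step} at a large split prime.

\begin{proof}[Proof of Theorem~\ref{thm:isog}]
Write $k$ for the ground field, and let $k^*$ be the field of definition of
$\Hom_{\overline k}(A,B)$. Choose $\psi$ and $\omega$ with $\ell_0$ unramified in
$k^*$. Let $k_1\supseteq k(\omega)$ be Galois over $\Q$, and such that all
endomorphisms of $A\times B$ are defined over $k_1$ and $A$ has good reduction
everywhere over $k_1$.

Take a large prime $p$ for which $\End(A\times B)\otimes\Z_p$ is a product of
matrix rings over $\Z_p$. Over $k_1$, the $p$-divisible group of $B$ splits into
factors cut out by primitive idempotents. By \cite{Fa,Za}, the $p$-torsion $W$ of
each factor is absolutely irreducible, even over the Hilbert class field of
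$k_1$. Choose $\p\mid p$ in $D$ and $0\ne e\in A[\p]$. Take $\a=\p$, $j=1$ and
$\Sigma_0=\{p\}$, and let $K_1$ be the Galois closure of $k_1(A[p])$ over $\Q$.

We check \eqref{eq:irr}. The extension $K_1/k_1$ is abelian of exponent dividing
$p-1$, and unramified outside $p$. If $W$ were not absolutely irreducible over
$K_1$, then $W\simeq W\otimes\rho$ for a nontrivial character $\rho$ of
$\Gal(K_1/k_1)$, and $\rho^{\dim W}=1$. By Raynaud's theorem \cite{Ra}, the
characters of tame inertia above $p$ in $W$ are products of fundamental
characters with exponents $0$ and $1$. So $\rho$ is such a product with exponents
$0,\pm1$. Since $\dim W<p-1$, all these exponents vanish. Then $\rho$ is
unramified everywhere, contrary to irreducibility over the Hilbert class field.
The auxiliary ramification makes $K/K_1$ linearly disjoint from $K_1(B[p])$, so
\eqref{eq:irr} holds over $K$.

Choose $T_n\in A[\p^n]$ with $p^{n-1}T_n=e$. A subgroup of $\Gamma$ moves $T_n$ by
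$e$ as soon as its projection to $D_\p=\Q_p$ is nonzero. This holds for every
decomposition group, since torsion over a local field is finite. At a place where
$A[\p^\infty]$ is multiplicative, inertia has nonzero projection to $D_\p$ and
zero projection to $D_{\overline\p}$. So it also holds for these inertia groups,
and for $\Gamma^+$ and $\Gamma^-$.

Proposition~\ref{prop:step} now gives a point $0\ne e'\in B(L)[p]$ that reduces to
zero at every place where $A[\p^\infty]$ is multiplicative. Since $LK/K$ is a Galois
$p$-extension, a constituent $W$ containing a nonzero component of $e'$ is trivial
as a $G_K$-module. It thus belongs to a factor of height one, given by a character
$\vartheta:G_{k_1}\to\Z_p^\times$. This factor is multiplicative wherever
$A[\p^\infty]$ is. For both groups, the local degrees of the multiplicative places
add up to $[k_1:\Q]/2$, by the trace identity in the proof of
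Lemma~\ref{lem:class}. So the two sets of places coincide.

The quotient of $\vartheta$ by the character of $T_\p A$ is therefore unramified
above $p$, and has finite order by class field theory. By Faltings' theorem and
the choice of $k_1$, it is trivial. Hence $e'$ lies in the submodule
$$
\Hom_{\overline k}(A,B)\otimes_{\End(A)}A[\p]\subseteq B[p].
$$
As $A[\p]\subseteq A(L)$, the group $G_L$ fixes a nonzero element of
$\Hom_{\overline k}(A,B)\otimes\F_p$.

The extension $k'/k$ is a tower of extensions, each totally ramified at a prime
unramified in $k^*$. Also $L/k'$ is a $p$-extension, and $p\nmid[k^*:k]$. Thus
$G_L$ surjects onto $\Gal(k^*/k)$. Since this group has order prime to $p$, an
invariant modulo $p$ lifts to an invariant, and $\Hom_k(A,B)\ne0$.
\end{proof}

\section{From isogeny to the endomorphism ring}\label{sec:order}

We now work at the primes dividing the conductor of the endomorphism ring.

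\begin{prop}\label{prop:conductor}
Let $E_1$ and $E_2$ be elliptic curves over a number field $k$, with CM by the
orders of conductors $f_1$ and $f_2$ in the same field $D$. If
$\L(E_1;k)\setminus\L(E_2;k)$ is finite, then $f_1$ divides $f_2$.
\end{prop}

Enlarge $k$ so that all endomorphisms are defined over $k$ and both curves have
good reduction everywhere. Fix a prime $p$, let $\O$ be the maximal order of
$D_p$, and put $\O_a=\Z_p+p^a\O$. Let $p^a$ and $p^b$ be the exact powers of $p$
dividing $f_1$ and $f_2$. We have identifications
$$
E_1[p^\infty]=D_p/\O_a,\qquad E_2[p^\infty]=D_p/\O_b .
$$
The group $\O/\O_a$ is cyclic of order $p^a$. We assume $a\ge1$, and must prove
$a\le b$. We apply Section~\ref{sec:points} with $A=E_1$, $B=E_2$ and $\a=(p)$.
Condition \eqref{eq:irr} is automatic, as the constituents are characters.

We shall take $e\in\O/\O_a$ and $T_n=p^{-n}u$ with $u\in D_p^\times$. If
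$X\in p^{a+1}\O$ and $XT_n\in\O$, then $(\exp X)T_n\equiv T_n+XT_n$ modulo $\O_a$.
Every element of $\O\setminus\O_1$ generates $\O/\O_a$. Consequently,
\begin{equation}\label{eq:line}
\Z_pX\ \text{ moves $T_n$ by $e$ if the line }\ \Q_pXu\ \text{ meets }\ \O\setminus\O_1 .
\end{equation}

\subsection{Split primes}

\begin{proof}[Proof of Proposition~\ref{prop:conductor} when $p$ splits in $D$]
Here $\O=\Z_p\times\Z_p$. Let $e$ generate $\O/\O_a$, and use
Proposition~\ref{prop:heegner} with $\Sigma_0=\{p\}$. Choose a nonzero element $X$
in each of $\Gamma^+$, $\Gamma^-$, the decomposition groups above $S$, and the
inertia groups above $p$. For $u=(1,p^i)$ with suitable $i$, the two coordinates of
each $Xu$ have different valuations, so \eqref{eq:line} applies.

Proposition~\ref{prop:step} gives a point $e'\in E_2[p^\infty]$ of order $p^a$ that
reduces to zero at every place above $p$. At the places above the two primes of
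$D$, the kernels of reduction are the images in $D_p/\O_b$ of the two coordinate
axes. These images intersect in $\O/\O_b$, which has order $p^b$. Hence $a\le b$.
\end{proof}

\subsection{Inert and ramified primes}
Now $D_p$ is a field, of ramification index $\epsilon$ say, and both curves are
supersingular above $p$. Normalize valuations by $v(p)=1$. For a point $x$ of a
formal group, let $v(x)$ be the valuation of its parameter. Put
$$
w_a=\frac1\epsilon\sum_{\fb\not\subseteq\O_a}\frac1{[\fb+\O_a:\O_a]},
$$
where $\fb$ runs over fractional ideals of $\O$. Summing the series gives
$$
w_a=\frac1{p-1}\Bigl(1-\frac{p^{1-a}}{p+1}\Bigr)\quad(\epsilon=1),\qquad
w_a=\frac1{p-1}\Bigl(1-\frac{p^{-a}}2\Bigr)\quad(\epsilon=2).
$$
In particular, $w_a$ is strictly increasing in $a\ge0$.

\begin{lem}\label{lem:torsion}
Every nonzero $x\in E_2[p^\infty]$ satisfies $v(x)\le w_b$.
\end{lem}

\begin{proof}
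The curve $E_2$ is the quotient of a curve with Tate module $\fb_0=p^b\O$ by the
subgroup $\O_b/\fb_0$. The formal group of that curve is a Lubin--Tate group. If
$q$ is the size of the residue field of $\O$, a point $y$ of exact level $i$ has
valuation $1/(\epsilon q^{i-1}(q-1))$. This can be written as
$$
v(y)=\frac1\epsilon\sum_{\fb\ni y}\frac1{[\fb:\fb_0]} .
$$
By Weierstrass preparation, $v(x)$ is the sum of $v(y)$ over the preimages $y$ of
$x$. An ideal $\fb$ contains $[\fb\cap\O_b:\fb_0]$ preimages if $x\in\fb+\O_b$, and
none otherwise. In the first case $\fb\not\subseteq\O_b$, and $\fb$ contributes its
term of $w_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conductor} when $p$ does not split in $D$]
Let $e\in\O/\O_a$ have order $p$. Choose $u$ so that both $\Q_pu$ and $\Q_p\eta u$
meet $\O\setminus\O_1$, where $\eta\ne0$ has trace zero. If $p$ is inert, this
excludes at most two of the $p+1$ classes of $\O^\times/\O_1^\times$. If $p$ is
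ramified, with uniformizer $\varpi$, take $u=\varpi$ when $\Q_p\eta$ contains a
unit, and $u=1+\varpi$ otherwise. By \eqref{eq:line}, every nonzero closed
subgroup of $\Gamma$ contained in $\Q_p$ or in $\Q_p\eta$ moves $T_n$ by $e$. So
does every open subgroup, and in particular every inertia group above $p$.

Suppose that $p$ is odd. Use Proposition~\ref{prop:heegner}, with $\Sigma_0$
containing all primes other than $\ell_0$ that ramify in $K_1$. Then $K_1F/F$ is
unramified outside $\ell_0$, and $[K:K_1F]$ is prime to $p$. So we may take $S$ to
consist of the primes above $p\ell_0$. Since $\ell_0$ is inert in $D$, the
decomposition groups above $\ell_0$ are nonzero subgroups of $\Gamma^+\subset\Q_p$.
If $p=2$, use Proposition~\ref{prop:twist} instead. Let $S$ consist of the primes
above $2$, take $0\ne X_0\in\Gamma\cap\Q_2$, and take $\Gamma_0$ sufficiently small.
In both cases Proposition~\ref{prop:step} applies.

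Fix a place above $p$, and a finite extension $\mathcal K$ of the completion of $K$
that contains $E_1[p^{2a+2}]$ and all abelian extensions of that completion of
exponent $m$. This field is independent of $n$, and $L\subseteq\mathcal K(T_n)$. The
map $X\mapsto XT_n$ identifies $J=\Gal(\mathcal K(T_n)/\mathcal K)$ with a subgroup
of $D_p/\O_a$. For large $n$, the element $z$ is induced by the element of $J$
corresponding to $e$, which we also call $z$.

By local class field theory and CM theory, the upper ramification group $J^i$ is
the image of the norm to $D_p$ of $1+\mathfrak m_{\mathcal K}^i$. For $i$ beyond a
fixed bound, the logarithm of this norm group is the ideal
$\Tr(\mathfrak m_{\mathcal K}^i)$ of $\O$. Each sufficiently small ideal arises from
$e(\mathcal K/D_p)$ consecutive values of $i$, where $e(\cdot/\cdot)$ denotes a
ramification index. Thus $J^i=(\fb+\O_a)/\O_a$ with
$\fb=\Tr(\mathfrak m_{\mathcal K}^i)T_n$, and this group contains $z$ exactly when
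$\fb\not\subseteq\O_a$. By Herbrand's formula, every integer $\alpha$ of
$\mathcal K(T_n)$ satisfies
$$
v(z\alpha-\alpha)\ \ge\ \frac1{e(\mathcal K/\Q_p)}\sum_{i\ge1,\ z\in J^i}\frac1{|J^i|}
\ \ge\ w_a-o(1)\qquad(n\to\infty).
$$
Hence the nonzero torsion point $e'=zP'-P'$ satisfies $v(e')\ge w_a-o(1)$.
Lemma~\ref{lem:torsion} gives $w_a\le w_b$, and so $a\le b$.
\end{proof}

\subsection{The equality criterion}
It remains to deduce the results on elliptic curves stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (3) and (4) are equivalent by \cite[Theorems 1.4 and 4.7]{KY}.
Condition (4) implies (2) by Theorem~\ref{thm:KY}, and (2) implies (1).

Assume (1). By Theorem~\ref{thm:isog}, the curves are $K$-isogenous. So they have
the same CM field, and all homomorphisms between them are defined over $K$.
Applying Proposition~\ref{prop:conductor} in both directions shows that they have
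the same endomorphism ring. Then $\Hom_K(E_1,E_2)$ is isomorphic to an invertible
ideal $I$ of this ring, with degree form $\Nm(x)/\Nm(I)$. This quadratic form is
primitive, so $c_K(E_1,E_2)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assume (1), and enlarge $K$ so that $X_1$ and $X_2$ have rational points and the
complex multiplication is defined. The collections remain equal by
\cite[Lemma 2.1]{KY}, and the preceding proof gives (2). Conversely, curves
satisfying (2) are isogenous with content one over a sufficiently large number
field, so Theorem~\ref{thm:KY} gives (1). Conditions (2) and (3) are equivalent
because the class polynomial of an imaginary quadratic order is irreducible
over $\Q$.
\end{proof}

\end{document}
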